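# A short proof of interface rigidity for percolation and random-cluster models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gielis and Grimmett proved that the Dobrushin interface of the random-cluster model on $\mathbb Z^3$ is rigid when $q\ge1$ and $p$ is close to $1$. We give a short proof of their theorems at full strength. It uses no decomposition into walls and ceilings, no expansion of partition functions and no mixing estimate. A reflection argument shows that closed edges are rare in every horizontal plane, and two Peierls estimates do the rest. The same reflection argument extends van Beijeren's inequality from the Ising model to all Potts models.

## 1. Introduction

### The model

Fix $q\ge1$, $0<p<1$ and integers $L,M\ge1$, and put $x=(1-p)/p$. Let $\Lambda=([-L,L]^2\times[-M,M])\cap\mathbb Z^3$, and let $E$ be the set of edges with at least one end in $\Lambda$. Split the exterior of $\Lambda$ into
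$$S=\{v\notin\Lambda: v_3\ge1\},\qquad T=\{v\notin\Lambda: v_3\le0\}.$$
Write $P_j$ for the plane $\{v_3=j\}$, viewed as a subgraph, and $\delta_0$ for the set of edges joining $P_0$ to $P_1$.

A configuration $\omega$ declares each edge of $E$ open or closed. An edge outside $E$ is closed if it lies in $\delta_0$, and open otherwise. The conditioned random-cluster measure is
$$\mu(\omega)\ \propto\ x^{c(\omega)}q^{k(\omega)}\,\mathbf 1\{S\nleftrightarrow T\},\tag{1}$$
where $c(\omega)$ counts the closed edges in $E$ and $k(\omega)$ counts the open clusters.

We work with edges rather than their dual plaquettes. Two edges are *adjacent* if they are sides of a common unit square. This is the "1-connectedness" of plaquettes in [GG]. Paths, connectedness and components of edge sets refer to this adjacency. For measuring distances we identify an edge with its midpoint. Adjacent edges are then at $\ell^1$-distance $1$.

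The *interface* $\Delta$ is the component of the set of closed edges that contains $\delta_0\setminus E$. Let $\Delta^*$ consist of $\Delta$ and all vertical edges adjacent to it. The *column* of $h\in\delta_0$ is the set of edges on the vertical line through $h$.

- Call $h\in\delta_0$ *good* if $\Delta^*$ meets its column exactly in $\{h\}$, and *bad* otherwise. The good edges are dual to the "c-plaquettes" of [GG] that lie in $\delta_0$.
- Write $h\leftrightarrow\infty$ if a path of good edges leads from $h$ to $\delta_0\setminus E$.
- The *displacement* $D(h)$ is the largest distance from $h$ to an edge of $\Delta$ in its column.

### Results

**Theorem 1 (rigidity).** *For every $\varepsilon\in(0,1)$ there is $\kappa>0$ with the following property. If $q\ge1$ and $q^2(1-p)\le\kappa$, then for all $L,M\ge1$, $h\in\delta_0$ and $d\ge1$,*
$$\mu(h\leftrightarrow\infty)\ge1-\varepsilon,\qquad \mu(D(h)\ge d)\le\varepsilon^d .$$
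*The same bounds hold for every subsequential weak limit of $\mu$ as $M\to\infty$.*

This contains both main theorems of Gielis and Grimmett [GG, Theorems 2 and 3], which are stated for the limit $M\to\infty$.

The first step of the proof holds for all $p$, and it gives a second result. Put
$$\bar q=\max(q,2),\qquad \sigma_v=\mathbf 1\{v\leftrightarrow S\}-\mathbf 1\{v\leftrightarrow T\}.$$
Let $\theta(p,\bar q)$ be the percolation probability of the wired random-cluster measure on $\mathbb Z^2$ with parameters $p,\bar q$.

**Theorem 2 (van Beijeren's inequality).** *Let $q\ge1$, $0<p<1$ and $|j|\le M$. Under $\mu$, the configuration in $P_j$ stochastically dominates the wired planar random-cluster measure on $E\cap P_j$ with parameters $p,\bar q$. Moreover,*
$$\mu(\sigma_v)\ge\theta(p,\bar q)\ \text{ if } v_3\ge1,\qquad \mu(\sigma_v)\le-\theta(p,\bar q)\ \text{ if } v_3\le0 .$$

### Previous work and what is new

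Dobrushin [Do] proved rigidity for the low-temperature Ising model. He decomposed the interface into walls and ceilings, and handled the interaction between walls by collecting them into groups. Van Beijeren [vB] then used reflection and correlation inequalities to give a short proof of the magnetization bound in Theorem 2 for $q=2$. Jiang and Lang [JL] recently developed that method, again for the Ising model, to exclude roughening in dimension at least four.

Gielis and Grimmett [GG] proved rigidity for all $q\ge1$; see also [Gr, Chapter 7]. They report that they could not extend van Beijeren's method, and they follow Dobrushin. Their proof needs:

- an exponential mixing estimate;
- a quasi-local formula for the law of $\Delta$;
- topological results on splitting sets;
- a bijection between interfaces and admissible families of walls;
- an estimate for removing a group of walls.

Later work on these interfaces [CL, CGL] builds on this framework. For the Ising model, [GL] replaces groups of walls by wall clusters. The order–disorder interface for large $q$ is treated by Pirogov–Sinai theory in [CK].

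The proof below needs none of the five listed ingredients. To my knowledge the proof is new, as is Theorem 2 for $q\ne2$. It does not reproduce the finer description of $\Delta$ in terms of walls, which is a tool in [GG] rather than part of its theorems.

Theorem 1 relies on only two standard outside results.

- **FKG** [Gr, Chapter 3]. For $q\ge1$, increasing functions are positively correlated under the unconditioned random-cluster measure of a finite graph.
- **Planar duality** [Ke, Chapter 2]. If edges are deleted from $\mathbb Z^2$, each finite component is surrounded by a dual circuit crossing only deleted edges. If sites are deleted, each finite component is surrounded by a $*$-circuit of deleted sites, in which diagonal steps are allowed.

We also use an inequality of van den Berg, Häggström and Kahn [BHK], and we include its short proof. Coquille [Co] previously applied it to Potts models with two boundary colours. The idea of reflecting in a lattice plane is van Beijeren's.

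## 2. Closed edges are rare in every horizontal plane

Let $G$ be a finite multigraph with distinct vertices $s,t$. Let $\nu$ be the measure (1) on $G$, with $s,t$ in place of $S,T$, and define $\sigma_v$ accordingly. Regard the open clusters $C_s$ and $C_t$ as subgraphs, ordered by inclusion.

**Lemma 3 ([BHK]).** *Under $\nu$, any two random variables of the form $\varphi(C_s)-\psi(C_t)$, with $\varphi,\psi$ increasing, have nonnegative covariance.*

*Proof.* Given $C_t$, the configuration on the remaining vertices has the unconditioned random-cluster law. Enlarging $C_t$ amounts to conditioning more edges to be closed. So if $\varphi,\varphi'$ are increasing functions of $C_s$, FKG shows that $\nu(\varphi\mid C_t)$ and $\nu(\varphi'\mid C_t)$ are decreasing in $C_t$, and that
$$\operatorname{Cov}(\varphi,\varphi')\ge\operatorname{Cov}\big(\nu(\varphi\mid C_t),\,\nu(\varphi'\mid C_t)\big).$$
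Repeat this step with $s$ and $t$ exchanged. It follows that $K\varphi:=\nu\big(\nu(\varphi\mid C_t)\mid C_s\big)$ is increasing in $C_s$, and that $\operatorname{Cov}(\varphi,\varphi')\ge\operatorname{Cov}(K\varphi,K\varphi')$.

The operator $K$ belongs to a finite Markov chain that can jump from any state to the trivial cluster $\{s\}$. Hence $K^n\varphi$ tends to a constant, and iteration gives $\operatorname{Cov}(\varphi,\varphi')\ge0$. The same holds for two increasing functions of $C_t$.

Finally, if $\psi$ is increasing in $C_t$, then $\nu(\psi\mid C_s)$ is decreasing in $C_s$. Thus $\operatorname{Cov}(\varphi,\psi)=\operatorname{Cov}(\varphi,\nu(\psi\mid C_s))\le0$. The lemma follows by bilinearity. ∎

We need two consequences.

**(A)** $\nu(\sigma_u\sigma_v)\ge\nu(\sigma_u)\,\nu(\sigma_v)$ for all vertices $u,v$.

**(B)** Merging a vertex $w\ne t$ with $s$ does not decrease $\nu(\sigma_v)$.

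The first is immediate. For (B), add a new edge $sw$. The indicator that it is open is an increasing function of $C_s$, so it is positively correlated with $\sigma_v$. Conditioning it to be open gives the merged graph, and conditioning it to be closed gives the original graph.

**Proposition 4.** *Let $|j|\le M$, and let $\xi$ be a configuration on $E\cap P_j$.*

1. *For $v\in P_j$, the mean $\mu(\sigma_v\mid\xi)$ is nonnegative if $j\ge1$, and nonpositive if $j\le0$.*
2. *If $e$ is closed in $\xi$, and $\xi^e$ is obtained by opening it, then $\mu(\xi)\le\bar q\,x\,\mu(\xi^e)$.*

*Proof.* Suppose $j\ge1$. The reflection $\rho$ in $P_j$ maps $T$ into $S$. Take a $\rho$-invariant box containing $E$ and $v$. In this box, merge the vertices of $T$ into one vertex $t$, and those of $\rho T$ into one vertex $s$. Delete the closed edges of $\xi$ and contract its open edges.

The reflection induces an automorphism of the resulting graph. It exchanges $s$ and $t$ and fixes $v$, so $\sigma_v$ has mean zero on this graph.

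Now merge the remaining vertices of $S$ with $s$, one at a time. By (B), the mean of $\sigma_v$ stays nonnegative. At the end, each edge outside $E$ is a loop or joins $s$ to $t$, and the law of the other edges is $\mu(\cdot\mid\xi)$. This proves part 1 for $j\ge1$. For $j\le0$ the reflection maps $S$ into $T$, and we exchange their roles.

For part 2, write $e=uv$ and set
$$a=\mu(u\leftrightarrow v\mid\xi),\qquad b=\mu(\sigma_u\sigma_v=-1\mid\xi).$$
By (A) and part 1, $\mu(\sigma_u\sigma_v\mid\xi)\ge0$. Since $\sigma_u\sigma_v=1$ implies $u\leftrightarrow v$, we get $a\ge b$.

Opening $e$ multiplies the weight (1) by $1/x$ if $u\leftrightarrow v$, by $0$ if $\sigma_u\sigma_v=-1$, and by $1/(qx)$ otherwise. Therefore
$$x\,\frac{\mu(\xi^e)}{\mu(\xi)}=a+\frac{1-a-b}{q}\ \ge\ \frac{a+b}{2}+\frac{1-a-b}{q}\ \ge\ \frac1{\bar q}.\tag{2}$$
This proves part 2. ∎

Opening edges one at a time, we obtain for every finite set $F$ of edges in a single horizontal plane
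$$\mu(\text{all edges of $F$ are closed})\le(2qx)^{|F|}.\tag{3}$$

## 3. Two Peierls estimates

For $j\ge1$, let $H_j$ be the subgraph induced by $\{v_3\ge j\}$. A *$j$-cap* is a component of the set of closed edges of $H_j$. Every cap is contained in $E$.

The *feet* of a finite edge set $\Gamma\subset H_j$ are the components of $\Gamma\cap P_j$. Call $\Gamma$ *narrow* (at level $j$) if
$$\sum_{\text{feet }\gamma}|\gamma|^2\le2|\Gamma|,$$
and *wide* otherwise. A narrow union of caps is unlikely because it can be cut off cheaply at its base. A wide one is unlikely by (3).

Everything in this section also holds upside down, for the half-spaces $\{v_3\le1-j\}$, with the same proofs.

### A parity lemma

For a vertex set $W$, let $\partial W$ be the set of edges with exactly one end in $W$. Given a configuration with $S\nleftrightarrow T$, let $U$ be the vertex set of the open cluster containing $T$. The following argument is standard; compare [Ti].

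**Lemma 5.** *Let $H$ be $\mathbb Z^3$ or some $H_j$, and let $\Gamma$ be a union of components of the set of closed edges of $H$. There is a set $W$ of vertices of $H$, disjoint from $S$, such that $\partial W\cap H=\partial U\cap\Gamma$.*

*Proof.* A unit square of $H$ has an even number of sides in $\partial U$. These sides are closed and pairwise adjacent, so all or none of them lie in $\Gamma$. Every cycle of the graph $H$ is a sum of unit squares modulo $2$, and therefore has an even number of edges in $\partial U\cap\Gamma$.

Fix a vertex of $S\cap H$. Let $W$ be the set of vertices reached from it by walks in $H$ that use $\partial U\cap\Gamma$ an odd number of times. This set has the required boundary. It avoids $S$ because $S\cap H$ is connected by open edges. ∎

Take $H=\mathbb Z^3$ and $\Gamma=\Delta$. Then $\partial W$ contains $\delta_0\setminus E$ and contains no edge inside $T$, so $T\subset W$. Every vertical line runs from $T$ to $S$, and so crosses $\partial W$. Hence
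$$\text{every column meets }\Delta.\tag{4}$$

### Counting

For an edge $f$ and a set $\Gamma$ of $m$ edges, let $\tau_f(\Gamma)$ be the length of the shortest tour from $f$ through $\Gamma$:
$$\tau_f(\Gamma)=\min\sum_{i=1}^m\|f_i-f_{i-1}\|_1 .$$
Here $f_0=f$, and the minimum is over the orderings $f_1,\dots,f_m$ of $\Gamma$. This length is increasing in $\Gamma$. If $\Gamma$ is connected and contains $f$, then walking around a spanning tree gives $\tau_f(\Gamma)\le2|\Gamma|$.

For $\lambda\ge1$ we have
$$\#\{\Gamma:\ |\Gamma|=m,\ \tau_f(\Gamma)\le\lambda m\}\le(7\lambda)^{3m}.\tag{5}$$
Indeed, such a set is determined by the vectors $z_i=2(f_i-f_{i-1})\in\mathbb Z^3$, which satisfy $\sum_i\|z_i\|_1\le2\lambda m$. So the count is at most
$$\sum_{z_1,\dots,z_m\in\mathbb Z^3}\exp\Big(m-\sum_i\frac{\|z_i\|_1}{2\lambda}\Big)\le\exp(m)\,(1+4\lambda)^{3m}\le(7\lambda)^{3m}.$$

Say that $\Gamma$ is *anchored at $f$* if $\tau_f(\Gamma)\le200|\Gamma|$.

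### The estimates

**Proposition 6.** *Let $\eta\in(0,1)$, and suppose that $q^2x$ is small enough in terms of $\eta$. Fix $j,n\ge1$ and an edge $f$. The probability that some union of $j$-caps has $n$ edges, is anchored at $f$, and is*

1. *narrow, is at most $\eta^{n}$;*
2. *wide, is at most $\eta^{\sqrt n}$.*

*Proof of 1.* Fix a narrow set $\Gamma\subset E\cap H_j$ with $n$ edges. Let $B$ be the set of vertices of $P_j$ that $\Gamma$ separates from infinity within $P_j$. Then $B\subset\Lambda$.

Each vertex of $B$ is surrounded by a circuit in the planar dual of some foot $\gamma$. That dual is connected, so the width and height of its bounding rectangle sum to at most $|\gamma|$. The rectangle thus contains at most $|\gamma|^2/4$ vertices. Since $\Gamma$ is narrow, $|B|\le n/2$. Let $F\subset E$ be the set of the $|B|$ edges going down from $B$ to $P_{j-1}$.

Suppose that $S\nleftrightarrow T$ in $\omega$, and that $\Gamma$ is a union of $j$-caps of $\omega$. Form $\omega'$ by opening $\Gamma$ and closing $F$. We claim that $S\nleftrightarrow T$ in $\omega'$.

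Take $W$ from Lemma 5 with $H=H_j$, so that $W\subset\Lambda$. The set $W\cap P_j$ is finite and its boundary within $P_j$ lies in $\Gamma$, so $W\cap P_j\subset B$. Thus $\partial W$ is the union of $\partial U\cap\Gamma$ and a subset of $F$. Writing $\oplus$ for symmetric difference, we get
$$\partial(U\oplus W)=\partial U\oplus\partial W\subset(\partial U\setminus\Gamma)\cup F .$$
All these edges are closed in $\omega'$. The set $U\oplus W$ contains $T$ and avoids $S$, which proves the claim.

The map $\omega\mapsto\omega'$ is at most $2^{|F|}$-to-one. Also $c(\omega)\ge c(\omega')+n-|F|$ and $k(\omega)\le k(\omega')+n$. As we may assume $x\le1$,
$$\mu(\Gamma\text{ is a union of $j$-caps})\le2^{|F|}x^{\,n-|F|}q^n\le(2q^2x)^{n/2}.$$
By (5), at most $1400^{3n}$ sets of size $n$ are anchored at $f$. A union bound proves part 1.

*Proof of 2.* We select some of the feet and count their positions along a tour, a device familiar from greedy lattice animals [CGGK]. Let $\Gamma$ be as in part 2, and let $N(r)$ be the number of its feet with at least $r$ edges. We claim that for some integer $r\ge1$,
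$$N(r)\ge m_r:=\Big\lceil\tfrac13\max\big(n/r^4,\ \sqrt n/r\big)\Big\rceil .$$
Otherwise $N(r)<\frac13\max(n/r^4,\sqrt n/r)$ for every $r$. In particular $N(r)=0$ for $r\ge\sqrt n$, and so
$$\sum_\gamma|\gamma|^2\le\sum_{r\ge1}2rN(r)\le\frac23\sum_{1\le r<\sqrt n}\Big(\frac n{r^3}+\sqrt n\Big)\le2n .$$
This contradicts the assumption that $\Gamma$ is wide.

Take such an $r$ and write $m=m_r$. In each of $m$ feet of size at least $r$, choose a connected set of exactly $r$ edges and mark one of them. The marked edges have a tour from $f$ of length at most $200n\le600r^4m$. By (5), there are at most $(4200r^4)^{3m}$ possible sets of marked edges, and at most $14^{3r}$ possible connected sets at each mark. This gives at most $C^{rm}$ choices in total, where $C$ is an absolute constant.

Each choice specifies $rm$ distinct closed edges of $P_j$. Put $y=2Cqx$, which we may assume is at most $1/4$. Note that $rm_r\ge\max(r,\sqrt n/3)\ge r/2+\sqrt n/6$. By (3), the probability in part 2 is at most
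$$\sum_{r\ge1}y^{rm_r}\le y^{\sqrt n/6}\sum_{r\ge1}y^{r/2}\le y^{\sqrt n/6}.$$
This is at most $\eta^{\sqrt n}$ when $q^2x$ is small. ∎

## 4. Proof of Theorem 1

Let $\eta\le1/4$ be small in terms of $\varepsilon$, and choose $\kappa$ so that Proposition 6 applies. We will use the following observation, valid for $j\ge1$:
$$\text{the $j$-cap of any edge of $\Delta\cap H_j$ contains an edge of $P_j$.}\tag{6}$$
Indeed, a path in $\Delta$ from that edge to $\delta_0$ must leave $H_j$, and it can do so only from an edge of $P_j$.

### The displacement

Let $d\ge1$ be an integer and $f$ an edge of $H_d$. Suppose $f\in\Delta$. For $1\le j\le d$, let $\Gamma_j$ be the $j$-cap containing $f$. It is connected, so it is anchored at $f$. Put $n_j=|\Gamma_j|$, $\ell_j=|\Gamma_j\cap P_j|$ and $n_{d+1}=0$. For $j<d$ we have $\Gamma_{j+1}\subset\Gamma_j\setminus P_j$. With (6), this gives
$$n_j-n_{j+1}\ge\ell_j\ge1\qquad(1\le j\le d).$$

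Let $J=\lceil d/2\rceil$. Then $n_j\ge d+1-j\ge J$ for all $j\le J$. If $\Gamma_j$ is wide, then $\ell_j^2>2n_j$, and so
$$\sqrt{n_j}-\sqrt{n_{j+1}}\ge\frac{\ell_j}{2\sqrt{n_j}}\ge\frac12 .$$
(This is a discrete form of the classical density estimate for minimal surfaces.) Hence either some $\Gamma_j$ with $j\le J$ is narrow, or $\Gamma_1$ is wide and $\sqrt{n_1}\ge J/2$. Proposition 6 now gives
$$\mu(f\in\Delta)\le J\sum_{n\ge J}\eta^n+\sum_{n\ge J^2/4}\eta^{\sqrt n}\le C'\eta^{J/4}\le\tfrac12\varepsilon^d,\tag{7}$$
where $C'$ is an absolute constant and the last step holds for small $\eta$.

The same bound holds for edges of $\{v_3\le1-d\}$. Since $\varepsilon$ was arbitrary, we may also replace it by $\varepsilon/2$ in (7). Summing over the column of $h$ then gives
$$\mu(D(h)\ge d)\le\sum_{i\ge d}(\varepsilon/2)^i\le\varepsilon^d .$$
As $D(h)$ is an integer, the bound extends to all real $d\ge1$.

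### The path of good edges

Identify $\delta_0$ with $\mathbb Z^2$. By *horizontal distance* we mean the $\ell^\infty$-distance in the first two coordinates.

Let $e\in\delta_0$ be bad. By (4), its column contains an edge $e'\ne e$ of $\Delta^*$. No edge equal or adjacent to $e'$ lies in $\delta_0$. So there is an edge $g_e\in\Delta\setminus\delta_0$ within horizontal distance $1$ of $e$. This edge lies in an *upper cap*, meaning a $1$-cap, or in a *lower cap*, its analogue in $\{v_3\le0\}$.

Define the *shadow* of an edge to be the set of edges of $\delta_0$ within horizontal distance $2$ of it. The shadow of a set of edges is the union of their shadows. We note three facts.

- The shadow of an edge is connected and has at most $25$ elements. Adjacent edges have overlapping shadows.
- The cap of $g_e$ together with its shadow is connected. Indeed, by (6) the cap has an edge in $P_1$ or $P_0$, and such an edge is adjacent to its own shadow.
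- The shadow of $g_e$ contains $e$ and its eight $*$-neighbours.

Suppose that $h\nleftrightarrow\infty$. By planar duality there is a set $Z$ of bad edges that is either $\{h\}$ or a $*$-circuit surrounding $h$. Consider the caps containing the edges $g_e$ for $e\in Z$. Let $\Gamma^+$ be the union of the upper ones and $\Gamma^-$ the union of the lower ones. Let $\Gamma$ be the larger of these two sets.

Let $X$ consist of $\Gamma^+\cup\Gamma^-$ and its shadow. By the three facts, $X$ is connected, it contains $Z$, and
$$|X|\le26\big(|\Gamma^+|+|\Gamma^-|\big)\le52|\Gamma| .$$
Since $X$ contains or surrounds $h$, it has an element within $\ell^1$-distance $|X|$ of $h$. Therefore
$$\tau_h(\Gamma)\le\tau_h(X)\le3|X|\le156|\Gamma| .$$
So $\Gamma$ is a nonempty union of upper caps, or of lower caps, and it is anchored at $h$. By Proposition 6, for small $\eta$,
$$\mu(h\nleftrightarrow\infty)\le2\sum_{n\ge1}\big(\eta^n+\eta^{\sqrt n}\big)\le\varepsilon .$$

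### The limit $M\to\infty$

Fix $L$. Each horizontal plane contains at most $2(2L+2)^2$ edges of $E$. By (6) and (7), the probability that $\Delta$ lies between $P_{1-d}$ and $P_d$ tends to $1$ as $d\to\infty$, uniformly in $M$.

For each $d$ there are finitely many such values $\delta$ of $\Delta$. Each event $\{\Delta=\delta\}$ depends on finitely many of the edges that meet the cylinder $[-L,L]^2\times\mathbb Z$. So along any weakly convergent subsequence, the law of $\Delta$ converges in total variation to its law under the limit measure. Both bounds therefore pass to the limit. ∎

## 5. Proof of Theorem 2 and consequences

Holley's criterion [GHM, Section 4] concerns two strictly positive measures on the configurations of a finite edge set. Suppose that, for each edge $e$ and all configurations $\xi\ge\xi'$ off $e$, the odds that $e$ is open under the first measure given $\xi$ are at least its odds under the second given $\xi'$. Then the first measure stochastically dominates the second.

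For the wired planar measure, these odds are $1/x$ if the ends of $e$ are already joined within the plane, possibly through the exterior. Otherwise they are $1/(\bar qx)$. For the marginal of $\mu$ on $P_j$, formula (2) shows that the odds are always at least $1/(\bar qx)$. They equal $1/x$ when the ends are already joined within the plane, because then $a=1$ and $b=0$. This proves the domination.

Let $v\in\Lambda\cap P_j$ with $j\ge1$. By Proposition 4, $\mu(\sigma_v\mid\xi)\ge0$ for every $\xi$, and it equals $1$ if $\xi$ joins $v$ to $S$. A finite-volume wired measure dominates the infinite-volume one, so
$$\mu(\sigma_v)\ge\mu(v\leftrightarrow S\text{ within }P_j)\ge\theta(p,\bar q).\tag{8}$$
The case $j\le0$ is the same with $S$ and $T$ exchanged, and the case $v\notin\Lambda$ is trivial. ∎

Since $\theta(p,\bar q)\to1$ as $p\to1$, the second inequality in (8) and its analogue for $P_0$ give the remaining theorem of Gielis and Grimmett [GG, Theorem 1], with an explicit bound.

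Finally, let $q\ge2$ be an integer and $p=1-e^{-\beta}$. Consider the $q$-state Potts model on $\Lambda$ with colour $1$ on $S$ and colour $2$ on $T$. By the Edwards–Sokal coupling [Gr, Chapter 1], $\mu(\sigma_v)$ is the probability that $v$ has colour $1$ minus the probability that it has colour $2$. Beffara and Duminil-Copin [BD] proved that $\theta(p,q)>0$ when $p>\sqrt q/(1+\sqrt q)$. So by Theorem 2, every infinite-volume limit of these Potts measures fails to be translation invariant as soon as
$$\beta>\log(1+\sqrt q),$$
that is, at every temperature below the two-dimensional critical temperature.
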